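\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\title{Local automorphisms of simple algebraic groups, semisimple Lie groups and $GL_n(\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A self-map of a group is a local automorphism if its values at any two elements are the values of a single automorphism. Moln\'ar and \v Semrl described these maps for five families of real and complex matrix groups and left the case of $GL_n(\C)$ open. We solve that problem. We also prove that the local automorphisms of every isotropic absolutely simple adjoint group over an arbitrary infinite field are endomorphisms, and we determine exactly which connected semisimple Lie groups and which nonabelian finite simple groups have only automorphisms as their local automorphisms.
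\end{abstract}

\section{Introduction}

The study of maps that look like automorphisms or derivations at each point goes back to Kadison \cite{Kad} and to Larson and Sourour \cite{LaS}, who considered linear maps on operator algebras. \v Semrl \cite{Sem} dropped linearity and required interpolation at two points instead. His condition involves no linear structure, so it can be imposed on self-maps of a group. We use the terminology of Moln\'ar and \v Semrl \cite{MS}.

\begin{defi}
A map $\phi$ of a group $\Gamma$ into itself is a \emph{local automorphism} if for all $a,b\in\Gamma$ there is $\alpha\in\Aut\Gamma$ with $\alpha(a)=\phi(a)$ and $\alpha(b)=\phi(b)$. We say that $\alpha$ \emph{interpolates} $\phi$ at $a,b$.
\end{defi}

Such a map is injective and satisfies $\phi(a^m)=\phi(a)^m$ for $m\in\Z$. It induces a local automorphism on every characteristic subgroup and on the corresponding quotient. Compositions of local automorphisms are local automorphisms. These facts will be used without comment.

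Groups of operators on an infinite-dimensional Hilbert space were studied in \cite{MoS}. In finite dimensions the closest earlier work is \cite{MS}, where $n\ge3$ is assumed. It is shown there that the local automorphisms of $SL_n(\R)$ and $SU_n$ are automorphisms and that those of $SL_n(\C)$ are endomorphisms of a standard form. Those of $GL_n(\R)$ and $U_n$ are described as well. The case of $GL_n(\C)$ is posed as an open problem, and the orthogonal groups, the symplectic groups and other scalar fields are proposed for further study. For Lie algebras there is a related theorem of Ayupov and Kudaybergenov \cite{AK}: the 2-local automorphisms of a finite-dimensional semisimple Lie algebra over an algebraically closed field of characteristic zero are automorphisms.

Our main results, Theorems \ref{T:adj} and \ref{T:red}, cover the isotropic simple algebraic groups of every type and rank, split or not, over every infinite field. Their local automorphisms are endomorphisms, up to a central factor whose behaviour is controlled. From this we obtain an explicit description of the local automorphisms of $GL_n(\C)$ for all $n\geq2$ (Theorem \ref{T:GL}). We then show that the local automorphisms of a connected semisimple Lie group are all automorphisms if and only if no simple ideal of its Lie algebra is complex or equal to $\mathfrak{su}_2$ (Theorem \ref{T:Lie}). For $O(p,q)$ with $p+q\ge5$, local implies global unless $p$ and $q$ are both even and positive (Theorem \ref{T:O}). Finally, combining two known results of finite group theory, we show that $A_5$ and $A_6$ are the only nonabelian finite simple groups for which local does not imply global (Theorem \ref{T:fin}).

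A simple example shows that some exceptions must occur. View $SU_2$ as the group of unit quaternions. Given $a,b\in SU_2$, take a pure unit quaternion orthogonal to their imaginary parts. Conjugation by it inverts both $a$ and $b$. Hence $a\mapsto a^{-1}$ is a local automorphism of $SU_2$ that is not multiplicative.

The main idea of the proofs is already visible for the M\"obius group. If $gx\ne x$, the \emph{two} points $x$ and $gx$ of the Riemann sphere are recorded by \emph{one} group element $s$, the transformation with multiplier $2$ that has $x$ as its attracting and $gx$ as its repelling fixed point. Interpolation at $g,s$ then shows that the map induced by $\phi$ on the sphere is equivariant, and multiplicativity follows. Interpolation at an element with a small centralizer is a familiar device \cite{Sem,MS}. For compact groups we also borrow from \cite{MS} the idea of extending $\phi$ linearly by means of traces.

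\section{The automorphisms of the groups under study}

Throughout, $k$ is an infinite field with algebraic closure $K$ and characteristic exponent $p$. Field homomorphisms are nonzero. We denote by $G$ an adjoint absolutely simple algebraic $k$-group that is isotropic, that is, of $k$-rank $r\ge1$. We identify $G$ with the identity component of the algebraic group $\mathbf A$ of its automorphisms.

Let $\cP$ be the set of minimal parabolic $k$-subgroups of $G$. For $P\in\cP$, let $U_P$ be the group of $k$-points of the unipotent radical of $P$, and let $G^+$ be the group generated by all the $U_P$. For example, if $G=PGL_n$, then $\cP$ is the set of complete flags and $G^+=PSL_n(k)$. We use the following standard facts; see \cite{BT65}, \cite[Chapter V]{Bor} and \cite{Tits}.

\begin{itemize}
\item[(F1)] $G^+$ is an infinite simple group, Zariski dense in $G$. Each $U_P$ is dense in the unipotent radical of $P$. The set $\cP$ is the set of $k$-points of an irreducible variety and is dense in it.
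\item[(F2)] Any two members of $\cP$ contain a common maximal $k$-split torus $S$. The members containing $S$ are the groups $P(\nu)$ attached to the regular cocharacters $\nu$ of $S$, and $P(\nu)$ depends only on the Weyl chamber of $\nu$.
\item[(F3)] If $a$ is a non-multipliable root of $G$ relative to $S$, then its coroot $a^\vee$ maps $k^*$ into $G^+$ (a consequence of \cite[7.2]{BT65}).
\item[(F4)] If $r=1$, then distinct $P,Q\in\cP$ are opposite, and $U_P$ acts simply transitively on $\cP\setminus\{P\}$.
\end{itemize}

For a field homomorphism $\theta:k\to k'$, let ${}^\theta G$ be the $k'$-group obtained by base change, and let $\theta^\circ:G(k)\to{}^\theta G(k')$ be the map applying $\theta$ to coordinates. An isogeny is \emph{special} if it does not factor through the Frobenius map. The transpose of a special isogeny sends each root to a root multiplied by $1$ or $p$. A special isogeny between adjoint simple groups is either an isomorphism or an exceptional isogeny interchanging long and short roots. The latter occur only in characteristic $2$ for types $B_n,C_n,F_4$ and in characteristic $3$ for type $G_2$ \cite[\S3]{BT73}.

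\begin{theorem}[Borel and Tits {\cite[Theorem A]{BT73}}]\label{T:BT}
Let $G'$ be an adjoint absolutely simple group over a field $k'$, and let $\rho:G^+\to G'(k')$ be a homomorphism with Zariski dense image. Then $\rho=\beta\circ\theta^\circ$ for a field homomorphism $\theta:k\to k'$ and a special $k'$-isogeny $\beta:{}^\theta G\to G'$.
\end{theorem}

Let $G^+\le\Gamma\le\mathbf A(k)$. The group $G^+$ is simple, normal, and has trivial centralizer in $\Gamma$. It is therefore contained in every nontrivial normal subgroup of $\Gamma$, and so it is characteristic. Thus each $\alpha\in\Aut\Gamma$ restricts to $G^+$ as some $\beta\circ\theta^\circ$. We refer to $\theta$ and $\beta$ as the field endomorphism and the isogeny of $\alpha$.

\begin{proposition}\label{P:act}
The group $\Aut\Gamma$ acts on $\cP$ by the rule $\alpha(U_P)=U_{\alpha P}$, and $\alpha P=\beta({}^\theta P)$. If $r=1$, then $\beta$ is an isomorphism.
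\end{proposition}

\begin{proof}
Let $S\subset P$ be a maximal split torus. An isogeny maps a split torus onto a split torus of the same dimension. Hence ${}^\theta S$ and $\beta({}^\theta S)$ are maximal split tori, and $P'=\beta({}^\theta P)$ belongs to $\cP$. Clearly $\alpha(U_P)\subset U_{P'}$. Likewise $\alpha^{-1}(U_{P'})\subset U_{P''}$ for some $P''\in\cP$. Then $U_P\subset U_{P''}$, so $P=P''$ by (F1), and $\alpha(U_P)=U_{P'}$.

Suppose that $r=1$ and $\beta$ is exceptional. As ${}^\theta G$ and $G$ have the same type, this type is $B_2$, $F_4$ or $G_2$, and $\beta$ reverses the Dynkin diagram. These diagrams have no nontrivial automorphism, so $r=1$ means that the members of $\cP$ are the maximal parabolic subgroups attached to a single node. By the first paragraph, $\beta$ preserves this node. But the reversal fixes no node.
\end{proof}

Whenever $\Aut\Gamma$ acts on a set, $\Gamma$ acts on it through inner automorphisms, and $\alpha(gx)=\alpha(g)\,\alpha x$. We say that $s\in\Gamma$ \emph{marks} the point $x$ if every automorphism fixing $s$ also fixes $x$. For instance, if $r=1$, then by (F4) every nontrivial element of $U_P$ marks $P$. In higher rank much more is true.

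\begin{proposition}\label{P:mark}
If $r\ge2$ and $S$ is a maximal split torus, then a single element of $G^+$ marks all members of $\cP$ containing $S$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the cocharacter lattice of $S$. The coroots in (F3) span a sublattice $\Lambda_0$ of finite index. Let $W$ be the set of injective endomorphisms of $\Lambda$ whose transposes send each relative root to a relative root multiplied by $1$ or $p$. This set is finite and contains the identity.

Choose a regular $\lambda\in\Lambda_0$ that is not an eigenvector of any nonscalar $w\in W$. Since $r\ge2$, we can then choose $\mu\in\Lambda_0$ so that neither $\mu$ nor $\lambda+\mu$ lies on any of the lines $\Q w\lambda$, $w\in W$. Define nonconstant curves in $S$ by
$$
\gamma_w(x)=(w\lambda)(x)\cdot(w\mu)(x+1),\qquad x\in K\setminus\{0,-1\},
$$
and write $\gamma=\gamma_{\rm id}$.

We claim that if $\gamma(x)$ lies in the image of $\gamma_w$ for infinitely many $x$, then $w$ is a positive scalar. Indeed, the two irreducible curves then have the same closure. So, for an indeterminate $T$, we have $\gamma_w(T)=\gamma(y)$ with some $y$ in an algebraic closure of $K(T)$. Let $v$ be an extension of the $T$-adic valuation to this field. Applying the characters of $S$ and then $v$, we get
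$$
w\lambda=v(y)\lambda+v(y+1)\mu .
$$
By the ultrametric inequality, the right side is a nonnegative multiple of $\lambda$, of $\mu$, or of $-\lambda-\mu$. The choice of $\mu$ leaves only a positive multiple of $\lambda$, and the choice of $\lambda$ gives the claim.

Since $k$ is infinite and $\lambda$ is regular, there is $x\in k\setminus\{0,-1\}$ such that no relative root takes the value $1$ at $s=\gamma(x)$, and $s$ lies in the image of $\gamma_w$ only when $w$ is a positive scalar. Then $s\in G^+$ and $Z_G(s)^\circ=Z_G(S)$.

Let $\alpha(s)=s$. The maximal split torus $\beta({}^\theta S)$ contains $s$, so it lies in $Z_G(S)$ and therefore equals $S$. Thus $w:\nu\mapsto\beta\circ{}^\theta\nu$ is an element of $W$, and $s=\alpha(s)=\gamma_w(\theta(x))$. So $w$ is a positive scalar, and $\alpha P(\nu)=P(w\nu)=P(\nu)$ for all regular $\nu$.
\end{proof}

We turn to compact groups. Let $\g$ be a compact simple Lie algebra and $\operatorname{Int}\g$ the identity component of $\Aut\g$. The group $\operatorname{Int}\g$ is simple as an abstract group, and its automorphisms are continuous \cite{vdW}. It has trivial centralizer in $\Aut\g$, which gives the following.

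\begin{proposition}\label{P:cpt}
If $\operatorname{Int}\g\le\Gamma\le\Aut\g$, then every automorphism of $\Gamma$ is conjugation by an element of $\Aut\g$.
\end{proposition}

Lastly, we need a supply of automorphisms of $GL_n(\C)$. Write $A_\theta$ for the matrix obtained by applying $\theta$ to the entries of $A$, and put $A^{[1]}=A$, $A^{[-1]}=(A^{-1})^t$. Let $\theta$ be an automorphism of $\C$, $e\in\{1,-1\}$, $T\in GL_n(\C)$, and let $g$ be an endomorphism of $\C^*$. The endomorphism
\begin{equation}\label{E:aut}
A\mapsto g(\det A)\,T(A_\theta)^{[e]}T^{-1}
\end{equation}
is bijective on $SL_n(\C)$. So it is an automorphism as soon as $\lambda\mapsto g(\lambda)^n\theta(\lambda)^e$ is bijective. The next two statements show how freely $\theta$ and $g$ can be prescribed.

\begin{proposition}[{\cite[Proposition 3.6]{MS}}]\label{P:ext}
On every finite subset of $\C$, a field endomorphism of $\C$ agrees with a field automorphism.
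\end{proposition}

\begin{proposition}\label{P:scal}
Let $D$ be $\C^*$ or the circle group, $\vartheta\in\Aut D$, and $D_0\le D$ a finitely generated subgroup. Let $g:D_0\to D$ be a homomorphism such that the pointwise product $g^n\vartheta$ is injective on $D_0$. Then $g$ extends to an endomorphism of $D$ for which $g^n\vartheta$ is bijective.
\end{proposition}

\begin{proof}
Let $M$ be the torsion subgroup of $D$ and $M_\ell$ its $\ell$-primary part, for each prime $\ell$. If $D_0\cap M_\ell\ne1$, extend $g$ from this intersection to an endomorphism of the divisible group $M_\ell$. Otherwise put $g=1$ on $M_\ell$. In both cases $g^n\vartheta$ is injective on the subgroup of order $\ell$, hence bijective on $M_\ell$. So it is bijective on $M$.

Write $D_0=(D_0\cap M)\times L$ with $L$ free. As $M$ is divisible, $D=M\times V$ with $L\subset V$, and $V$ is a $\Q$-vector space of dimension continuum. Let $V=V_0\times V_1$, where $V_0$ is the span of $L$, and extend $g$ from $L$ to $V_0$. The $\Q$-linear map $V_0\to D/M$ induced by $g^n\vartheta$ is injective, because it is injective on $L$. Its image is finite-dimensional. Hence there is a homomorphism $j:V_1\to D$ inducing an isomorphism of $V_1$ onto a complement of this image.

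For $v\in V_1$ put $g(v)=j(v^{1/n})\,\vartheta(v^{1/n})^{-1}$, the root being taken in $V_1$. Then $g^n\vartheta=j$ on $V_1$. So $g^n\vartheta$ is bijective on $M$ and on $D/M$, and thus on $D$.
\end{proof}

\section{The local automorphisms of the groups under study}

We begin with the adjoint groups, keeping the notation of Section 2.

\begin{theorem}\label{T:adj}
Let $G^+\le\Gamma\le\mathbf A(k)$. Every local automorphism $\phi$ of $\Gamma$ is an endomorphism. On $G^+$ it has the form $\beta\circ\sigma^\circ$ for an endomorphism $\sigma$ of $k$ and a special isogeny $\beta:{}^\sigma G\to G$. If all endomorphisms of the field $k$ are surjective, then $\phi(G^+)=G^+$.
\end{theorem}

The last condition holds for $\R$, for $\Q_p$, and for the algebraic extensions of prime fields. For the second theorem, let $H$ be a linear algebraic $k$-group, not necessarily connected. Assume that $H^\circ$ is reductive and that its derived group is absolutely almost simple, with adjoint group $G$. Let $H^+$ be the group generated by the $k$-points of the unipotent radicals of the parabolic $k$-subgroups of $H^\circ$. It is a perfect central extension of $G^+$ \cite{Tits}.

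\begin{theorem}\label{T:red}
Let $H^+\le\Gamma\le H(k)$, and let $Z$ be the centralizer of $H^+$ in $\Gamma$. Let $\phi$ be a local automorphism of $\Gamma$. Then $H^+$ and $Z$ are characteristic, $\phi$ induces on $\Gamma/Z$ an endomorphism as in Theorem \ref{T:adj}, and
$$
\phi(gh)=\phi(g)\phi(h)\qquad\text{whenever $g\in H^+$ or $h\in H^+$.}
$$
If $\Gamma/H^+$ is cyclic, then $\phi$ is an endomorphism. If $\Gamma/H^+$ is finite and cyclic and all endomorphisms of $k$ are surjective, then $\phi$ is an automorphism.
\end{theorem}

In particular, the local automorphisms of $SL_n(k)$ and $Sp_{2n}(k)$, $n\ge2$, are endomorphisms for every infinite field $k$. Those of $Sp_{2n}(\R)$, and of $SO(p,q)$ with $pq>0$ and $p+q\ge5$, are automorphisms.

The proofs rest on three lemmas. The first is the principle announced in the introduction.

\begin{lemma}\label{L:xi}
Let $\phi$ be a local automorphism of a group $\Gamma$. Suppose that $\Aut\Gamma$ acts on a set $\mathcal X$, each point of which is marked by some element. Then there is an injective map $\xi:\mathcal X\to\mathcal X$ such that $\xi(x)=\alpha x$ whenever $s$ marks $x$ and $\alpha(s)=\phi(s)$. If one element marks both $x$ and $gx$, then $\xi(gx)=\phi(g)\xi(x)$.
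\end{lemma}

\begin{proof}
Let $s,s'$ mark $x$, with $\alpha(s)=\phi(s)$ and $\alpha'(s')=\phi(s')$. If $\alpha''$ interpolates $\phi$ at $s,s'$, then $\alpha x=\alpha''x=\alpha'x$. So $\xi$ is well defined. Interpolation at elements marking two distinct points shows that $\xi$ is injective. If $s$ marks $x$ and $gx$, and $\alpha$ interpolates $\phi$ at $g,s$, then $\xi(gx)=\alpha(gx)=\alpha(g)\,\alpha x=\phi(g)\xi(x)$.
\end{proof}

In rank one and positive characteristic, a field automorphism may invert the multiplier of a semisimple element, which then need not mark its two fixed points. A separate argument is required.

\begin{lemma}\label{L:one}
Let $r=1$ and let $\Gamma,\phi$ be as in Theorem \ref{T:adj}. The map $\xi:\cP\to\cP$ given by Lemma \ref{L:xi} satisfies $\xi(gP)=\phi(g)\xi(P)$ for all $g\in\Gamma$ and $P\in\cP$.
\end{lemma}

\begin{proof}
If $gP=P$, this is contained in Lemma \ref{L:xi}.

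For distinct $P,Q\in\cP$, let $S$ be the maximal split torus of $P\cap Q$, and let $a$ be the non-multipliable root of $S$ that is positive for $P$. Put $s_{PQ}(t)=a^\vee(t)\in G^+$ for $t\in k^*$. This element determines $t^2=a(a^\vee(t))$, and $s_{QP}(t)=s_{PQ}(t^{-1})$. It acts on the at most two root layers of $U_P$ by the scalars $t$ and $t^2$. So, by (F4), its only fixed points in $\cP$ are $P$ and $Q$ when $t^2\ne1$.

Next, let $v_P$ span the top exterior power of the Lie algebra of the unipotent radical of $P$, and let $w_Q$ span the top exterior power of the Lie algebra of $Q$. The product $v_P\wedge w_Q$ lies in the top exterior power of the Lie algebra of $G$, which is a line. It is nonzero exactly when $P\ne Q$. For $g\in\Gamma$ and $P\neq Q$ define
$$
c(g;P,Q)=\frac{gv_P\wedge w_Q}{v_P\wedge w_Q}\in k .
$$

Let $\alpha\in\Aut\Gamma$ have field endomorphism $\theta$ and isogeny $\beta$. By Proposition \ref{P:act}, $\beta$ is an isomorphism. For $g\in\Gamma$ we have $\alpha(g)=\beta\circ{}^\theta g\circ\beta^{-1}$, since these two automorphisms of $G$ agree on $G^+$. Hence
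\begin{equation}\label{E:nat}
\alpha(s_{PQ}(t))=s_{\alpha P,\alpha Q}(\theta(t)),\qquad c(\alpha(g);\alpha P,\alpha Q)=\theta(c(g;P,Q)).
\end{equation}

\emph{Step 1.} Let $s=s_{PQ}(t)$ with $t^2\ne1$, and let $\alpha(s)=\phi(s)$. The element $\phi(s)$ fixes $\xi(P)$ and $\xi(Q)$, and its only fixed points are $\alpha P$ and $\alpha Q$. Thus
\begin{equation}\label{E:pair}
\{\alpha P,\alpha Q\}=\{\xi(P),\xi(Q)\}.
\end{equation}
So $\phi(s)=s_{\xi(P),\xi(Q)}(t')$ for some $t'$, and we set $\tau_{PQ}(t)=t'^2$. By \eqref{E:nat}, $\tau_{PQ}(t)$ equals $\theta(t)^2$ if $\alpha Q=\xi(Q)$, and it equals $\theta(t)^{-2}$ otherwise. Put also $\tau_{PQ}(\pm1)=1$.

Let $P,P',Q$ be distinct and $t^2,u^2\ne1$. By \eqref{E:pair}, an automorphism interpolating $\phi$ at $s_{PQ}(t)$ and $s_{P'Q}(u)$ must send $Q$ to $\xi(Q)$. Taking $u=t$, we see that $\tau_{PQ}=\tau_Q$ does not depend on $P$. In general we obtain
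\begin{equation}\label{E:tau}
\begin{gathered}
\text{for all $t,u\in k^*$ there is an endomorphism $\theta$ of $k$ with}\\
\tau_Q(t)=\theta(t)^2,\qquad \tau_Q(u)=\theta(u)^2.
\end{gathered}
\end{equation}

\emph{Step 2.} Let $E$ be the finite set consisting of $0$ and of those $x\in k$ for which $x^2$ generates a subfield with at most $10$ elements. We show that
\begin{equation}\label{E:c}
x=c(g;P,Q)\notin E\quad\Longrightarrow\quad c(\phi(g);\xi(P),\xi(Q))^4=\tau_Q(x)^2 .
\end{equation}
Let $F$ be the subfield generated by $x^2$. A homomorphism $F\to k$ is determined by its value at $x^2$. So \eqref{E:tau} provides a single homomorphism $\varepsilon:F\to k$ with $\varepsilon(x^2)=\tau_Q(x)$ and $\varepsilon(t)^2=\tau_Q(t)$ for all $t\in F^*$.

For each $t\in F^*\setminus\{\pm1\}$, choose an automorphism interpolating $\phi$ at $g$ and $s_{PQ}(t)$, and let $\theta_t$ be its field endomorphism. By \eqref{E:nat} and \eqref{E:pair}, one of the following holds:
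\begin{align*}
(+)\qquad&\theta_t(x)=c(\phi(g);\xi(P),\xi(Q)),&\theta_t(t)^2&=\varepsilon(t)^2,\\
(-)\qquad&\theta_t(x)=c(\phi(g);\xi(Q),\xi(P)),&\theta_t(t)^2&=\varepsilon(t)^{-2}.
\end{align*}
The restriction of $\theta_t$ to $F$ therefore depends only on the case. Call it $\varepsilon_+$ or $\varepsilon_-$. Let $F_\pm=\{t\in F^*:\varepsilon_\pm(t)^2=\varepsilon(t)^{\pm2}\}$, replaced by $\{1,-1\}$ if the case in question never occurs. These two subgroups cover $F^*$, so one of them is $F^*$.

Suppose that $F_-=F^*$. Let $t\in F\setminus\{0,-1\}$ and $z=\varepsilon(t)$. The condition for $t$ and for $t+1$ gives $(1\pm z^{-1})(1+z)=\pm1$. Thus $z$ satisfies one of four monic quadratic equations, and $|F|\le10$, a contradiction. Hence $F_+=F^*$, and $x^2\in F_+$ gives \eqref{E:c}.

\emph{Step 3.} Assume that $\xi(gP)\ne\phi(g)\xi(P)$, and write $P_j=g^jP$. Then $P_0\ne P_1$. Let $\alpha$ interpolate $\phi$ at $g$ and $s_{P_0P_1}(t)$, where $t^2\ne1$. By \eqref{E:pair} and our assumption, $\alpha P_0=\xi(P_1)$ and $\alpha P_1=\xi(P_0)$. Therefore
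\begin{equation}\label{E:back}
\xi(P_1)=\phi(g)^{-1}\xi(P_0).
\end{equation}
Also $P_2\ne P_0$, for otherwise $\xi(P_1)=\alpha(gP_1)=\phi(g)\xi(P_0)$. Hence $P_{-1},P_2\notin\{P_0,P_1\}$.

Consider $x_1=c(g;P_1,Q)$ and $x_2=c(g^{-1};P_0,Q)$ as functions of $Q$. They are rational functions on the variety in (F1), defined at all $Q\in\cP\setminus\{P_0,P_1\}$. In this set, $x_1$ vanishes exactly at $P_2$ and $x_2$ exactly at $P_{-1}$. So $x_1$, $x_2$ and $x_1x_2$ are nonconstant. By density we can fix $Q\in\cP\setminus\{P_0,P_1\}$ with $x_1,x_2\notin E$ and $(x_1x_2)^4\ne1$.

By \eqref{E:back} and the definition of $c$,
$$
c(\phi(g);\xi(P_1),\xi(Q))\cdot c(\phi(g^{-1});\xi(P_0),\xi(Q))=1 .
$$
Now \eqref{E:c} gives $\tau_Q(x_1)^2\tau_Q(x_2)^2=1$, and \eqref{E:tau} gives $(x_1x_2)^4=1$. This is a contradiction.
\end{proof}

The third lemma lifts multiplicativity from a quotient.

\begin{lemma}\label{L:lift}
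Let $Z$ be a characteristic subgroup of a group $\Gamma$, and let $\phi$ be a local automorphism inducing an endomorphism of $\Gamma/Z$. Let $N$ be a normal subgroup generated by elements $u$ with the following property:
\begin{itemize}
\item[\rm(R)] every automorphism of $\Gamma$ that fixes the coset $uZ$ fixes $u$.
\end{itemize}
Then $\phi(gh)=\phi(g)\phi(h)$ whenever $g\in N$ or $h\in N$. If $\Gamma/N$ is cyclic, then $\phi$ is an endomorphism.
\end{lemma}

\begin{proof}
Let $u$ have property (R). Interpolation at $g,gu$ gives $\phi(g)^{-1}\phi(gu)=\alpha(u)$, and also $\phi(u)=\alpha'(u)$, for some automorphisms $\alpha,\alpha'$. These two elements agree modulo $Z$. So $\alpha'^{-1}\alpha$ fixes $uZ$, hence $u$, and $\phi(gu)=\phi(g)\phi(u)$.

The elements $u$ satisfying this identity for all $g$ form a subgroup, which thus contains $N$. Taking inverses gives the identity on the other side. Finally, for $u,v\in N$ we get $\phi(ug^ig^jv)=\phi(u)\phi(g)^{i+j}\phi(v)=\phi(ug^i)\phi(g^jv)$.
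\end{proof}

\begin{proof}[Proof of Theorem \ref{T:adj}]
There is an injective map $\xi:\cP\to\cP$ with
$$
\xi(gP)=\phi(g)\xi(P),\qquad g\in\Gamma,\ P\in\cP .
$$
For $r=1$ this is Lemma \ref{L:one}. For $r\ge2$ it follows from (F2), Proposition \ref{P:mark} and Lemma \ref{L:xi}.

Let $M\le\mathbf A(K)$ be the Zariski closure of the group generated by $\phi(\Gamma)$. Let $N$ be the closed subgroup of $M$ fixing every member of $\xi(\cP)$. Since $\phi(\Gamma)$ permutes $\xi(\cP)$, the group $N$ is normal in $M$. The map $g\mapsto\phi(g)N$ is a homomorphism from $\Gamma$ to $M/N$. It is nontrivial on $G^+$ because $\xi$ is injective.

Let $L$ be the Zariski closure of the image of $G^+$ in $M/N$. As $G^+$ is infinite and simple, $L$ is connected and not solvable, so it has an adjoint simple quotient. By Theorem \ref{T:BT}, this quotient has the same dimension as $G$. Since $\dim\mathbf A=\dim G$, it follows that $M\supset G$ and that $N$ is finite. The connected group $G$ normalizes $N$ and so centralizes it. Hence $N=1$, and $\phi$ is an endomorphism.

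Moreover $L=G$, so Theorem \ref{T:BT} gives $\phi=\beta\circ\sigma^\circ$ on $G^+$. If all endomorphisms of $k$ are surjective, then $\sigma$ is an automorphism and $k$ is perfect. The purely inseparable isogeny $\beta$ is then bijective on $k$-points, and $\phi(G^+)$ contains every $U_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:red}]
The group $Z$ is the kernel of the natural map $\Gamma\to\mathbf A(k)$, so $G^+\le\Gamma/Z\le\mathbf A(k)$. It is virtually abelian, since $Z\cap H^\circ$ is central in $H^\circ$.

Let $\alpha\in\Aut\Gamma$. The normal subgroup $N=\alpha(H^+)$ has an infinite simple quotient, so it is not contained in $Z$. Hence $H^+\subset NZ$, and $H^+=[H^+,H^+]\subset[H^+,NZ]\subset N$. The same holds for $\alpha^{-1}$. Thus $H^+$ and its centralizer $Z$ are characteristic, and Theorem \ref{T:adj} applies to $\Gamma/Z$.

The centre $H^+\cap Z$ of $H^+$ has finite order $m$, invertible in $k$. Let $u$ be one of the unipotent generators of $H^+$, and write $u=v^m$ with $v$ a $k$-point of the same unipotent radical. Suppose that $\alpha$ fixes $uZ$. By Proposition \ref{P:act}, $\alpha(v)Z$ is a unipotent $m$-th root of $uZ$ in $G^+$, and such a root is unique. So $\alpha(v)=vz$ with $z\in H^+\cap Z$, and $\alpha(u)=v^mz^m=u$. Thus $u$ has property (R), and Lemma \ref{L:lift} applies.

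Under the last hypothesis, $\phi(H^+)(H^+\cap Z)=H^+$. As $H^+$ is perfect, $\phi(H^+)=H^+$. The map induced on the finite group $\Gamma/H^+$ is injective, so $\phi$ is surjective.
\end{proof}

We can now answer the question about $GL_n(\C)$ raised in \cite{MS}.

\begin{theorem}\label{T:GL}
Let $n\ge2$. For a self-map $\phi$ of $GL_n(\C)$ the following are equivalent.
\begin{itemize}
\item $\phi$ is a local automorphism.
\item There are $T\in GL_n(\C)$, a field endomorphism $\sigma$ of $\C$, a sign $e\in\{1,-1\}$ and a function $f:\C^*\to\C^*$ such that
$$
\phi(A)=f(\det A)\,T(A_\sigma)^{[e]}T^{-1},\qquad A\in GL_n(\C),
$$
where $f(\lambda^m)=f(\lambda)^m$ for all $\lambda\in\C^*$ and $m\in\Z$, and the function $h(\lambda)=f(\lambda)^n\sigma(\lambda)^e$ is injective.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\phi$ be a local automorphism. Theorem \ref{T:red} describes the induced map on $PGL_n(\C)$ and gives $\phi(A)=z(A)\,T(A_\sigma)^{[e]}T^{-1}$ with scalars $z(A)$. It also gives $z(AB)=z(A)z(B)$ for $B\in SL_n(\C)$. Since $SL_n(\C)$ is perfect, $z$ is trivial on it, and so $z(A)=f(\det A)$. The identity $\phi(A^m)=\phi(A)^m$ yields $f(\lambda^m)=f(\lambda)^m$. The function $h$ is the map induced by $\phi$ on $GL_n(\C)/SL_n(\C)=\C^*$, so it is injective.

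Conversely, let $\phi$ have the stated form. Take two matrices $A,B$ with determinants $\lambda,\mu$. By Proposition \ref{P:ext}, there is an automorphism $\theta$ of $\C$ with $A_\theta=A_\sigma$ and $B_\theta=B_\sigma$.

If $\lambda^a\mu^b=1$, then $f(\lambda)^a=f(\lambda^a)=f(\mu^{-b})=f(\mu)^{-b}$. So $g(\lambda^a\mu^b)=f(\lambda)^af(\mu)^b$ defines a homomorphism on the group generated by $\lambda$ and $\mu$. With $\vartheta(x)=\theta(x)^e$ we have
$$
(g^n\vartheta)(\lambda^a\mu^b)=h(\lambda)^ah(\mu)^b=h(\lambda^a)\,h(\mu^{-b})^{-1},
$$
which equals $1$ only if $\lambda^a\mu^b=1$. Extend $g$ by Proposition \ref{P:scal}. The resulting automorphism \eqref{E:aut} interpolates $\phi$ at $A,B$.
\end{proof}

The description of the local automorphisms of $SL_n(\C)$ in \cite[Theorem 3.2]{MS} extends to every connected complex simple Lie group. We realize such a group as the group of complex points of a split $\Q$-group, so that field endomorphisms act on it.

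\begin{corollary}\label{C:cx}
The local automorphisms of a connected complex simple Lie group $\Gamma$ are exactly the maps $\beta\circ\sigma^\circ$, where $\beta$ is an algebraic automorphism and $\sigma$ is a field endomorphism of $\C$.
\end{corollary}

\begin{proof}
These maps are local automorphisms by Proposition \ref{P:ext}. Conversely, a local automorphism $\phi$ is an endomorphism inducing some $\beta\circ\sigma^\circ$ on the adjoint group. Lift $\beta$ to an automorphism $\tilde\beta$ of the universal cover $\pi:\tilde\Gamma\to\Gamma$. The homomorphisms $\phi\pi$ and $\pi\tilde\beta\sigma^\circ$ agree modulo the centre, so they agree, as $\tilde\Gamma$ is perfect. On the centre of $\tilde\Gamma$ the map $\sigma^\circ$ is a bijective power map, so it preserves $\ker\pi$. Hence $\tilde\beta$ preserves $\ker\pi$ and descends to $\Gamma$.
\end{proof}

This also settles $O_n(\C)$, $n\ge5$, which we take with respect to the antidiagonal form. A local automorphism is an endomorphism by Theorem \ref{T:red}, and on $SO_n(\C)$ it is $A\mapsto TA_\sigma T^{-1}$ with $T\in O_n(\C)$. The centralizer of the image of $SO_n(\C)$ is $\{\pm I\}$. So the local automorphisms are the maps $A\mapsto TA_\sigma T^{-1}$ and, when $n$ is even, the maps $A\mapsto(\det A)TA_\sigma T^{-1}$.

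For real Lie groups we must also deal with compact factors. The middle part of the next proof is the classical argument that determines the isometries of a compact simple Lie group.

\begin{proposition}\label{P:compact}
Let $\g$ be a compact simple Lie algebra and $\operatorname{Int}\g\le\Gamma\le\Aut\g$. Every local automorphism $\phi$ of $\Gamma$ is conjugation by an element of $\Aut\g$, except that for $\g=\mathfrak{su}_2$ it may be such a conjugation composed with inversion.
\end{proposition}

\begin{proof}
Give $\g$ the inner product equal to minus the Killing form. By Proposition \ref{P:cpt}, $\tr(\phi(a)\phi(b)^t)=\tr(ab^t)$ for $a,b\in\Gamma$. By Burnside's theorem $\operatorname{Int}\g$ spans $\operatorname{End}\g$. So $\phi$ extends to a linear isometry $\Psi$ of $\operatorname{End}\g$.

For $X\in\g$, the map $t\mapsto\phi(e^{t\ad X})$ is continuous and is a homomorphism on $\Q$. Hence it equals $e^{t\ad DX}$ for some $DX\in\g$. Differentiation gives $\ad DX=\Psi(\ad X)$, so $D$ is a linear isometry of $\g$. Interpolating at $e^{t\ad X},e^{t\ad Y}$ for small $t>0$, we see that
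\begin{equation}\label{E:D}
\text{for all $X,Y\in\g$ there is $\alpha\in\Aut\g$ with $\alpha X=DX$, $\alpha Y=DY$.}
\end{equation}

In particular $\|[DX,DY]\|=\|[X,Y]\|$. The forms $\langle[X,Y],[V,W]\rangle$ and $\langle[DX,DY],[DV,DW]\rangle$ have the symmetries of a curvature tensor and agree for $(V,W)=(X,Y)$. So they coincide, which means that
$$
D\,(\ad[X,Y])\,D^{-1}=\ad[DX,DY].
$$
Thus $D$ normalizes $\ad\g$ and induces an automorphism $E$ of $\g$. The isometry $E^{-1}D$ commutes with $\ad\g$, whence $D=\pm E$.

If $D=E$, then $\Psi$ is conjugation by $E$ on $\operatorname{Int}\g$, hence everywhere. If $D=-E$ and $\g=\mathfrak{su}_2$, then $\Gamma=\operatorname{Int}\g$ and we have the stated exception.

Suppose that $D=-E$ and that $\g$ has rank at least $2$. By \eqref{E:D}, any two elements of $\g$ are sent to their negatives by some automorphism. Choose $X$ in a Cartan subalgebra such that the numbers $|a(X)|$, for the positive roots $a$, are nonzero and distinct. The real root planes $\g_a$ are then eigenspaces of $(\ad X)^2$. Take positive roots $a,b,a+b$ and elements $Y_1\in\g_a$, $Y_2\in\g_b$, $Y_3\in\g_{a+b}$ with $\langle[Y_1,Y_2],Y_3\rangle\ne0$. An automorphism negating $X$ preserves each root plane. If it also negates $Y_1+Y_2+Y_3$, then it negates each $Y_i$. It then both preserves and negates the number $\langle[Y_1,Y_2],Y_3\rangle$, a contradiction.
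\end{proof}

Let $\Gamma$ be a connected semisimple Lie group whose Lie algebra has an ideal $\mathfrak{su}_2$. Write $\Gamma=\Gamma_1\Gamma_2$, where $\Gamma_1$ belongs to this ideal and $\Gamma_2$ to the complementary one. The \emph{partial inversion} $g_1g_2\mapsto g_1^{-1}g_2$ is well defined, because $\Gamma_1\cap\Gamma_2$ is central of order at most $2$. By the example in the introduction, it is a local automorphism that is not multiplicative.

\begin{theorem}\label{T:Lie}
Let $\Gamma$ be a connected semisimple Lie group, with arbitrary centre and with Lie algebra $\g$. Every local automorphism of $\Gamma$ has the form $\psi\circ\iota$, where $\iota$ is a possibly empty product of partial inversions and $\psi$ is an injective endomorphism. If no simple ideal of $\g$ is complex, then $\psi$ is an automorphism. Moreover, the following are equivalent.
\begin{itemize}
\item Every local automorphism of $\Gamma$ is an automorphism.
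\item No simple ideal of $\g$ is complex or isomorphic to $\mathfrak{su}_2$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $Z$ be the centre, a finitely generated abelian group. Then $\Gamma/Z=G_1\times\dots\times G_l$. Each $G_i$ is either compact or a group $G^+$ over $\R$ or $\C$. These factors are simple as abstract groups, so automorphisms permute them.

Let $\phi$ be a local automorphism and $\bar\phi$ the induced map on $\Gamma/Z$. Interpolation at nontrivial elements of the factors gives a permutation $\pi$ with $\bar\phi(G_i)\subset G_{\pi(i)}$. An automorphism agreeing with $\bar\phi$ at a nontrivial element of $G_i$ maps $G_i$ onto $G_{\pi(i)}$. Let $g=g_1\cdots g_l$ with $g_i\in G_i$. Interpolate at $g$ and $g_i$ or, if $g_i=1$, at $g$ and any nontrivial element of $G_i$. This shows that the component of $\bar\phi(g)$ in $G_{\pi(i)}$ is $\bar\phi(g_i)$. Hence $\bar\phi(g)=\bar\phi(g_1)\cdots\bar\phi(g_l)$.

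The restriction of $\bar\phi$ to $G_i$ is a local automorphism of $G_i$ followed by an isomorphism onto $G_{\pi(i)}$. By Theorem \ref{T:adj} and Proposition \ref{P:compact}, there is therefore a product $\iota$ of partial inversions such that $\psi=\phi\circ\iota$ induces an endomorphism of $\Gamma/Z$. This endomorphism is surjective if no factor is complex. Note that $\phi=\psi\circ\iota$.

The group $\Gamma$ is generated by the elements $u=\exp Y$, where $Y\ne0$ lies in a simple ideal and is nilpotent if that ideal is noncompact, and small if it is compact. We check (R) for them. An automorphism $\alpha$ fixing $uZ$ preserves the factor $G_i$ containing $uZ$, and it fixes $\exp(Y/m)Z$ for every $m\ge1$. In the noncompact case this follows from Proposition \ref{P:act} and the uniqueness of unipotent roots. In the compact case it follows from Proposition \ref{P:cpt} and the injectivity of $\exp$ on a small ball. Hence $u^{-1}\alpha(u)$ is an $m$-th power in $Z$ for every $m$, and so it is trivial.

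By Lemma \ref{L:lift}, $\psi$ is an endomorphism. If no factor is complex, then $\psi(\Gamma)Z=\Gamma$, and $\psi(\Gamma)=\Gamma$ because $\Gamma$ is perfect.

It remains to find a nonsurjective local automorphism when $\g$ has a complex simple ideal. Write $\Gamma=\Gamma_1\Gamma_2$, with $\Gamma_1$ belonging to this ideal and $\Gamma_2$ to the complementary one. Let $\sigma$ be a nonsurjective endomorphism of $\C$ fixing all algebraic numbers. Then $\sigma^\circ$ fixes the finite centre of $\Gamma_1$ pointwise, so $g_1g_2\mapsto\sigma^\circ(g_1)g_2$ is well defined. It is not surjective. It is a local automorphism by Proposition \ref{P:ext}, applied to the coordinates of two given elements of $\Gamma_1$ and of the central elements.
\end{proof}

The results of \cite{MS} on $SL_n(\R)$ and $SU_n$ are special cases. The theorem also shows that $SO(4)$ has local automorphisms that are neither multiplicative nor anti-multiplicative. For disconnected groups, a different kind of exception appears.

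\begin{theorem}\label{T:O}
Let $\Gamma=O(p,q)$ with $p,q\ge0$ and $p+q\ge5$. For a self-map $\phi$ of $\Gamma$ the following are equivalent.
\begin{itemize}
\item $\phi$ is a local automorphism.
\item $\phi(A)=\alpha(z(A)A)$, where $\alpha\in\Aut\Gamma$ and $z:\Gamma\to\{\pm1\}$ is constant on connected components, with $z(I)=1$ and $z(-A)=z(A)$.
\end{itemize}
All local automorphisms are automorphisms if and only if $p$ and $q$ are not both even and positive.
\end{theorem}

\begin{proof}
Let $\Omega$ be the identity component and $Z=\{\pm I\}$. Let $\phi$ be a local automorphism. Then $\phi$ induces an endomorphism of $\Gamma/Z$, and $\phi(AB)=\phi(A)\phi(B)$ for $B\in\Omega$. For $pq>0$ this is Theorem \ref{T:red}. For $pq=0$ it follows from Proposition \ref{P:compact} and Lemma \ref{L:lift}, with (R) verified as in the preceding proof.

By Theorem \ref{T:adj} and Proposition \ref{P:compact}, every local automorphism of $\Gamma$ induces a continuous map on $\Omega Z/Z$. Choose two elements generating a dense subgroup of $\Omega$ \cite{Kur}, and let $\alpha$ interpolate $\phi$ at them. Then $\alpha^{-1}\phi$ induces the identity on $\Omega Z/Z$. This subgroup is normal and has trivial centralizer, so $\alpha^{-1}\phi$ induces the identity on $\Gamma/Z$. Thus $\alpha^{-1}\phi(A)=z(A)A$ with $z(A)=\pm1$. We have $z(AB)=z(A)z(B)$ for $B\in\Omega$, and $\Omega$ is perfect, so $z$ is constant on components. Every automorphism fixes $-I$, which gives $z(-A)=z(A)$.

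Conversely, such a $z$ is a function on $\Gamma/\Omega Z$ with value $1$ at the identity. This group is the Klein four-group if $p,q$ are both even and positive, and has order at most $2$ otherwise. In either case $z$ agrees at any two points with a character $\chi$ of $\Gamma/\Omega Z$, and $A\mapsto\chi(A)A$ is an automorphism. Only in the first case can $z$ fail to be a character.
\end{proof}

Our last result includes the simple groups of Lie type over finite fields. It uses two theorems that depend on the classification of finite simple groups. Let $\Gamma$ be a nonabelian finite simple group.
\begin{itemize}
\item[(A)] If a Cayley graph of $\Gamma$ with conjugation-invariant connection set is neither empty nor complete, then its automorphisms lie in the group generated by the translations, $\Aut\Gamma$ and inversion (Ponomarenko and Vasil'ev \cite{PV}; see also \cite{CLX}).
\item[(B)] If every generating pair of $\Gamma$ is inverted by an automorphism, then $\Gamma\cong PSL_2(q)$ for some $q$ (Lucchini and Spiga \cite[Theorem 1]{LuS}).
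\end{itemize}

\begin{theorem}\label{T:fin}
Every local automorphism of a nonabelian finite simple group other than $A_5$ and $A_6$ is an automorphism. The local automorphisms of $A_5$ and $A_6$ are exactly the automorphisms and the anti-automorphisms.
\end{theorem}

\begin{proof}
Fix a prime $\ell$ dividing $|\Gamma|$, and join $a$ to $b$ if $ab^{-1}$ has order $\ell$. A local automorphism is an automorphism of this graph fixing $1$. By (A), it is a group automorphism, possibly composed with inversion. It remains to decide when every pair of elements is inverted by an automorphism.

By (B), we may assume that $\Gamma=PSL_2(q)$, where $q=p^f\ge4$ with $p$ prime. Its automorphism group is $P\Gamma L_2(q)$. Let $t$ generate the group of nonzero squares of $\mathbb F_q$. An automorphism inverting $x\mapsto x+1$ and $x\mapsto tx$ fixes $\infty$ and $0$. So it has the form $x\mapsto cx^{p^i}$ with $0\le i<f$ and $t^{p^i}=t^{-1}$. Hence
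$$
(q-1)/\gcd(2,q-1)\le q/p+1,
$$
which forces $q\in\{4,5,9\}$. These values give $A_5$, $A_5$ and $A_6$.

Conversely, let $q\in\{4,9\}$ and $a,b\in\Gamma$. Suppose first that $a,b$ have no common fixed point on the projective line over $\mathbb F_q$. Here the argument is classical (compare \cite{Sin}). Lift them to $A,B\in SL_2(q)$. If $C=AB-BA$ is invertible, then $\tr C=\tr CA=\tr CB=0$ gives $C^2=(CA)^2=(CB)^2$, so $C$ inverts $A$ and $B$. Otherwise $A$ and $B$ have a common eigenvector over an extension field. They then lie in one nonsplit torus, which is inverted by an element of its normalizer.

Suppose now that $a,b$ fix $\infty$. They are maps $x\mapsto tx+c$ with $t$ a nonzero square. For such $t$ we have $\bar t=t^{-1}$, where the bar is the field automorphism of order $2$. Two translations are inverted by $x\mapsto-x$. In the remaining case we may conjugate, and interchange $a$ and $b$, so that $a(x)=tx$ and either $b$ fixes $0$ or $1$, or $b(x)=x+1$. Then $x\mapsto\bar x$, respectively $x\mapsto-\bar x$, inverts both.
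\end{proof}

\section{Concluding remarks}

The local automorphisms of $U_n$ are described in \cite[Theorem 3.11]{MS} in terms of a class $\mathcal{LM}_u$ of functions on the circle, which is itself defined by an interpolation property. Proposition \ref{P:scal} and the proof of Theorem \ref{T:GL} make this class explicit. It consists of the self-maps $f$ of the circle such that $f(\lambda^m)=f(\lambda)^m$ for all $m\in\Z$ and $\lambda\mapsto f(\lambda)^n\lambda$ is injective.

Our results also decide, for many groups, whether a surjective local automorphism must be an automorphism. It must for all the groups in Theorem \ref{T:adj} and for all the groups $H^+$. For a connected semisimple Lie group this holds precisely when there is no $\mathfrak{su}_2$ factor.

Two questions are not settled here. First, over a general field we have not determined which endomorphisms $\sigma$ actually occur in Theorem \ref{T:adj}; over $\C$ they all do. Second, anisotropic groups have been treated only over $\R$. Over other fields there is no building to act on, and Theorem \ref{T:BT} does not apply. Proposition \ref{P:compact} suggests asking whether, for an anisotropic adjoint absolutely simple group, every local automorphism of the group of rational points is an endomorphism or, in type $A_1$, an anti-endomorphism.

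\begin{thebibliography}{99}

\bibitem{AK} Sh. Ayupov and K. Kudaybergenov, 2-local automorphisms on finite-dimensional Lie algebras, \emph{Linear Algebra Appl.} 507 (2016), 121--131.

\bibitem{Bor} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{BT65} A. Borel and J. Tits, Groupes r\'eductifs, \emph{Publ. Math. IH\'ES} 27 (1965), 55--150.

\bibitem{BT73} A. Borel and J. Tits, Homomorphismes ``abstraits'' de groupes alg\'ebriques simples, \emph{Ann. of Math.} 97 (1973), 499--571.

\bibitem{CLX} M. Cao, B. Lv and B. Xia, Automorphism groups of Cayley graphs on almost simple groups with normal connection sets, arXiv:2609.21679.

\bibitem{Kad} R. V. Kadison, Local derivations, \emph{J. Algebra} 130 (1990), 494--509.

\bibitem{Kur} M. Kuranishi, On everywhere dense imbedding of free groups in Lie groups, \emph{Nagoya Math. J.} 2 (1951), 63--71.

\bibitem{LaS} D. R. Larson and A. R. Sourour, Local derivations and local automorphisms of $B(X)$, \emph{Proc. Sympos. Pure Math.} 51, Part 2 (1990), 187--194.

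\bibitem{LuS} A. Lucchini and P. Spiga, Hypermaps over non-abelian simple groups and strongly symmetric generating sets, arXiv:2103.03777.

\bibitem{MoS} L. Moln\'ar and P. \v Semrl, Local automorphisms of the unitary group and the general linear group on a Hilbert space, \emph{Expo. Math.} 18 (2000), 231--238.

\bibitem{MS} L. Moln\'ar and P. \v Semrl, Local automorphisms of some classical groups, arXiv:2604.24299.

\bibitem{PV} I. Ponomarenko and A. Vasil'ev, Testing isomorphism of central Cayley graphs over almost simple groups in polynomial time, \emph{J. Math. Sci.} 234 (2018), 219--236.

\bibitem{Sem} P. \v Semrl, Local automorphisms and derivations on $B(H)$, \emph{Proc. Amer. Math. Soc.} 125 (1997), 2677--2680.

\bibitem{Sin} D. Singerman, Symmetries of Riemann surfaces with large automorphism group, \emph{Math. Ann.} 210 (1974), 17--32.

\bibitem{Tits} J. Tits, Algebraic and abstract simple groups, \emph{Ann. of Math.} 80 (1964), 313--329.

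\bibitem{vdW} B. L. van der Waerden, Stetigkeitss\"atze f\"ur halbeinfache Liesche Gruppen, \emph{Math. Z.} 36 (1933), 780--786.

\end{thebibliography}

\end{document}
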